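\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\section}{\scshape\large\centering}{\thesection}{0.5em}{}
\titleformat{\subsection}{\scshape\centering}{\thesubsection}{0.4em}{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\Prob}{\mathscr{P}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\di}{\mathsf d}
\newcommand{\m}{\mathfrak m}
\newcommand{\de}{\,\mathrm d}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\med}{median}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\textbf{A Short Proof of the CD Condition\\ for a Highly Branching Space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

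\begin{document}
\maketitle

\begin{abstract}
In \cite{Ma22} Magnabosco constructed a $\CD(0,\infty)$ space in which a segment opens up into a two dimensional region. I give a short proof of his theorem, with explicit constants. Midpoints are selected by one truncation formula, and their density is estimated by one dimensional monotone rearrangement, without any optimal transport map. A few more lines give the finite dimensional version of \cite{Ma26}, with $N=17$ for a suitable weight.
\end{abstract}

The CD condition of Lott and Villani \cite{LV} and Sturm \cite{St1,St2} asks for convexity of the entropy along just one Wasserstein geodesic between two given measures, so it leaves room for branching. Ketterer and Rajala \cite{KR} found a subset of the $\ell^\infty$ plane which has non-constant dimension and satisfies the weaker measure contraction property. Magnabosco \cite{Ma22} showed that a set of this kind satisfies $\CD(0,\infty)$, if its upper boundary has a small slope $k$ and its vertical sections carry a Gaussian weight with a large parameter $K$. Later he refined his computations to obtain $\CD(0,N)$ for some finite $N$ \cite{Ma26}. These are the only proofs I know of.

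Both rest on Rajala's work \cite{Ra}, which supplies a special optimal map, its Jacobian equation, and the treatment of vertical and diagonal transport. For horizontal transport they use a midpoint adapted to the shape of the space when the slope is small, and interpolate between this midpoint and the Euclidean one when the slope is large. Most of the computations, including convexity estimates for the weight along a family of curves, serve to control this interpolation.

In this article I prove the main theorem of \cite{Ma22} (Theorems 6.1 and 7.1 there) for the same spaces, for every $k\le\frac1{32}$ and every $K\geq1$. There are two simplifications:
\begin{itemize}
\item The interpolation is replaced by a truncation: the adapted midpoint is projected onto a short vertical segment centred at the Euclidean one. The result is piecewise affine and visibly increasing in the heights of the endpoints. No curves are needed, and one estimate covers truncated, diagonal and vertical transport together.
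\item No transport map is constructed. A suitable optimal plan is a countable sum of triangular couplings, and for these the density of the midpoint comes from adding quantile functions.
\end{itemize}
Only textbook facts on optimal transport and entropy are quoted. Several ideas, however, are borrowed. The general scheme (select a plan, select midpoints injectively, bound the density pointwise) and the splitting into horizontal, vertical and diagonal transport are Rajala's \cite{Ra}. Selecting a plan by a second minimization is a known device, used in \cite{AKP,Ra}. The adapted midpoint, the use of the Gaussian weight to absorb errors and the final approximation are Magnabosco's \cite{Ma22}. The estimate for triangular couplings is a variant of classical computations of Knothe \cite{Kn} and McCann \cite{Mc}.

The first two sections recall the background and define the spaces. Sections \ref{sec:algebra} and \ref{sec:density} contain an algebraic lemma and the density estimate. The midpoint is built in Section \ref{sec:midpoint}, and Section \ref{sec:proof} proves the CD condition for spaces of positive height. The last section passes to the branching space and to finite $N$.

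\section{Preliminary Notions}

\subsection{Optimal Transport}

Let $(X,\di)$ be a compact metric space and $\Prob(X)$ the set of its Borel probability measures. A plan between $\mu_0,\mu_1\in\Prob(X)$ is a measure $\pi\in\Prob(X\times X)$ with these marginals. It is optimal if it minimizes $\int\di^2\de\pi$, and the minimum is $W_2^2(\mu_0,\mu_1)$. The distance $W_2$ metrizes weak convergence, and it is geodesic if $\di$ is. A midpoint of $\mu_0$ and $\mu_1$ is a measure $\nu$ with $W_2(\mu_i,\nu)\le\frac12W_2(\mu_0,\mu_1)$ for $i=0,1$. I will use three standard facts.

\begin{itemize}
\item[(T1)] There are continuous functions $\psi_0,\psi_1$ with $\psi_0(z_0)+\psi_1(z_1)\le\di^2(z_0,z_1)$ on $X\times X$, such that a plan between $\mu_0$ and $\mu_1$ is optimal if and only if it is concentrated on the set where equality holds \cite[Theorem 5.10]{Vi}.
\item[(T2)] Let $c:X\times X\to[0,\infty]$ be lower semicontinuous, with $\int c\de\pi<\infty$ for some plan. Then this integral has a minimizer, which is concentrated on a Borel set any two elements of which satisfy $c(z_0,z_1)+c(z_0',z_1')\le c(z_0,z_1')+c(z_0',z_1)$ \cite[Section 6.1, Theorem 6.1.4]{AGS}.
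\item[(T3)] Call a subset of $\R^2$ \emph{monotone} if $(s_0-s_0')(s_1-s_1')\ge0$ for any two of its points. A probability measure concentrated on a monotone set is the law of $(Q_0(t),Q_1(t))$, where $t$ is uniform in $(0,1)$ and $Q_0,Q_1$ are the quantile functions of its marginals \cite[Lemma 2.8]{Sa}.
\end{itemize}

\subsection{Curvature Dimension Bounds}

Let $\m$ be a finite measure on $X$. The entropy of $\mu\in\Prob(X)$ is $\Ent(\mu)=\int\rho\log\rho\de\m$ if $\mu=\rho\m$, and $+\infty$ if $\mu\not\ll\m$. It is weakly lower semicontinuous. By Jensen's inequality it does not increase when $\mu$ and $\m$ are pushed forward by the same map.

\begin{definition}
The space $(X,\di,\m)$ satisfies $\CD(0,\infty)$ if any two absolutely continuous $\mu_0,\mu_1\in\Prob(X)$ are joined by a constant speed $W_2$-geodesic $(\mu_t)$ with $\Ent(\mu_t)\le(1-t)\Ent(\mu_0)+t\Ent(\mu_1)$ for all $t\in(0,1)$.
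\end{definition}

\begin{prop}[Sturm \cite{St1}]\label{prop:dyadic}
A compact geodesic space satisfies $\CD(0,\infty)$ if any two measures $\mu_0,\mu_1$ of finite entropy have a midpoint $\nu$ with
\begin{equation}\label{eq:mid}
\Ent(\nu)\le\tfrac12\Ent(\mu_0)+\tfrac12\Ent(\mu_1).
\end{equation}
\end{prop}

\begin{proof}
If an endpoint has infinite entropy, any geodesic will do. Otherwise, taking such midpoints repeatedly defines $\mu_t$ for dyadic $t$, with the required inequality. The curve extends to a geodesic by continuity, and the inequality extends by lower semicontinuity.
\end{proof}

\section{Definition of the Spaces}

Throughout the article $0<k\le\frac1{32}$ and $K\ge1$, and $\di_\infty$ is the distance given by the $\ell^\infty$ norm of $\R^2$.

\begin{definition}
A function $f\in C^2([-1,1])$ is \emph{admissible} if $0\le f\le3k$, $|f'|\le k$ and $|f''|\le1$. For such $f$ let
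\[
X_f=\{(x,y): -1\le x\le1,\ 0\le y\le f(x)\},
\]
and let $\m_f$ be the image of the measure $e^{-Ku^2}\de x\de u$ on $[-1,1]\times[0,1]$ under the map $(x,u)\mapsto(x,uf(x))$.
\end{definition}

The compact space $(X_f,\di_\infty)$ is geodesic, because $(x,y)\mapsto(x,\min\{y,f(x)\})$ is a $1$-Lipschitz retraction of the convex set $[-1,1]\times[0,\infty)$ onto it. Over $\{f>0\}$ the measure $\m_f$ has Lebesgue density
\[
m(x,y)=\frac1{f(x)}\,e^{-K(y/f(x))^2},
\]
and over $\{f=0\}$ it is $\int_0^1e^{-Ku^2}\de u$ times the length measure.

The spaces $(X_{k,\varepsilon},\di_\infty,\m_{k,K,\varepsilon})$ of \cite{Ma22}, where $0\le\varepsilon<k$, are obtained by taking $f(-1)=\varepsilon$, $f'(-1)=0$ and $f''=\varphi$. Here $\varphi$ is continuous, takes values in $[0,1]$, vanishes outside $[-k,k]$ and has integral $k$. Then $0\le f'\le k$ and $0\le f\le\varepsilon+2k$, so $f$ is admissible.

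Until the last section I fix an admissible $f>0$ and write $X=X_f$ and $\m=\m_f$.

\section{A Preliminary Algebraic Lemma}\label{sec:algebra}

Given two points $z_i=(x_i,y_i)\in X$, $i=0,1$, let $u_i=y_i/f(x_i)\in[0,1]$ be their relative heights. Write $\bar x=\frac12(x_0+x_1)$ and $\Delta x=x_1-x_0$, and likewise for the other variables. Set
\[
F=f(\bar x),\qquad \lambda=\frac{|\Delta x|}{2F},\qquad \delta=\frac{|\Delta u|}2\le\frac12,\qquad E=\frac{\bar y}F-\bar u .
\]
Thus $E$ is the difference in relative height between the Euclidean midpoint $(\bar x,\bar y)$ and the adapted point $(\bar x,F\bar u)$. All the information needed about $f$ is in the next lemma.

\begin{lemma}\label{lem:algebra}
If $\lambda>2\delta$, then
\begin{equation}\label{eq:flat}
\frac{|\Delta x|-|\Delta y|}{2F}\ge\frac25\lambda\qquad\text{and}\qquad|E|\le2k\lambda\min\{\lambda,1\}.
\end{equation}
If $\lambda\le2\delta$, then
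\begin{equation}\label{eq:steep}
|E|\le\frac{\delta^2}4\qquad\text{and}\qquad(1-25k^2\lambda^2)\,\frac{f(x_0)f(x_1)}{F^2}\ge1-\frac{\delta^2}2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $f(x_i)=(1+e_i)F$. The bounds on $f'$, $f''$ and $f$ give
\begin{equation}\label{eq:e}
|e_i|\le k\lambda,\qquad|e_0+e_1|\le F\lambda^2\le3k\lambda^2 .
\end{equation}
Since $y_i/F=u_i+e_iu_i$, we have $E=\frac12(e_0u_0+e_1u_1)=\frac12(e_0+e_1)\bar u+\frac14(e_1-e_0)\Delta u$, and
\[
\frac{|\Delta y|}{2F}\le\delta+k\lambda,\qquad|E|\le k\lambda,\qquad|E|\le\tfrac32k\lambda^2+k\lambda\delta .
\]
If $\lambda>2\delta$ these give \eqref{eq:flat}, because $\frac12-k\ge\frac25$. If $\lambda\le2\delta$, then $\lambda\le1$ and $|E|\le8k\delta^2\le\delta^2/4$. Moreover $(1+e_0)(1+e_1)\ge1-(3k+k^2)\lambda^2$ by \eqref{eq:e}, so the product in \eqref{eq:steep} is at least
\[
1-(3k+26k^2)\lambda^2\ge1-4k\lambda^2\ge1-\delta^2/2.\qedhere
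\]
\end{proof}

\section{How to Estimate the Density of a Midpoint}\label{sec:density}

In this section densities are taken with respect to the Lebesgue measure. It is convenient to use the language of random variables.

\begin{lemma}\label{lem:1d}
Let $s_0,s_1$ be real random variables with densities $g_0,g_1$, whose joint law is concentrated on a monotone set. Let $s=a_0s_0+a_1s_1+b$, with constants $a_0,a_1>0$ and $b\in\R$. Then each of $s_0,s_1,s$ almost surely determines the other two, $s$ has a density $g$, and
\[
\frac1{g(s)}=\frac{a_0}{g_0(s_0)}+\frac{a_1}{g_1(s_1)}\qquad\text{almost surely.}
\]
\end{lemma}

\begin{proof}
By (T3) I may assume $s_i=Q_i(t)$, so that $s=Q(t)$ with $Q=a_0Q_0+a_1Q_1+b$. The laws of $s_0,s_1$ have no atoms, so $Q_0,Q_1,Q$ are strictly increasing and each of the three variables determines $t$. The increments of $Q$ dominate those of $a_0Q_0$, hence $s_0$ is a Lipschitz function of $s$. Lipschitz functions map null sets to null sets, so $s$ has a density $g$. Differentiating $\int_{-\infty}^{Q(t)}g=t$ gives $Q'=1/g(Q)$ almost everywhere, and in the same way $Q_i'=1/g_i(Q_i)$. The formula is now $Q'=a_0Q_0'+a_1Q_1'$.
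\end{proof}

\begin{definition}
Let $(\xi,\eta)$ be linear coordinates on $\R^2$ with determinant $\pm1$. A subset of $\R^2\times\R^2$ is \emph{triangular} in these coordinates if any two of its elements $(z_0,z_1)$, $(z_0',z_1')$ satisfy
\[
(\xi_0-\xi_0')(\xi_1-\xi_1')\ge0,\qquad\text{and}\qquad(\eta_0-\eta_0')(\eta_1-\eta_1')\ge0\ \text{ whenever }(\xi_0,\xi_1)=(\xi_0',\xi_1').
\]
\end{definition}

\begin{prop}\label{prop:knothe}
Let $z_i=(\xi_i,\eta_i)$ be random points with densities $r_i$, $i=0,1$, whose joint law is concentrated on a triangular set. Let $z=(\bar\xi,\,a_0\eta_0+a_1\eta_1+b)$, where $a_0,a_1>0$ and $b$ are Borel functions of $(\xi_0,\xi_1)$. Then $z$ has a density $r$, and almost surely
\begin{equation}\label{eq:knothe}
\frac1{\sqrt{r(z)}}\ge\frac12\sqrt{\frac{2a_0}{r_0(z_0)}}+\frac12\sqrt{\frac{2a_1}{r_1(z_1)}} .
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:1d} to $\xi_0,\xi_1,\bar\xi$, and call their densities $g_0,g_1,g$. Conditioning on any one of these variables is the same as conditioning on all three. After this conditioning $a_0,a_1,b$ are constants, the law of $(\eta_0,\eta_1)$ is concentrated on a monotone set, and $\eta_i$ has density $r_i(\xi_i,\cdot)/g_i(\xi_i)$. By Lemma \ref{lem:1d} again, the second coordinate of $z$ has a conditional density. Hence $z$ has a density $r$, and the conditional density is $r(\bar\xi,\cdot)/g(\bar\xi)$. Multiplying the two identities given by the lemma and using the Cauchy--Schwarz inequality, I get (omitting the arguments)
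\[
\frac1r=\frac1g\cdot\frac gr=\frac12\Big(\frac1{g_0}+\frac1{g_1}\Big)\Big(\frac{a_0g_0}{r_0}+\frac{a_1g_1}{r_1}\Big)\ge\frac12\Big(\sqrt{\frac{a_0}{r_0}}+\sqrt{\frac{a_1}{r_1}}\Big)^2 .\qedhere
\]
\end{proof}

\section{Definition of the Midpoint}\label{sec:midpoint}

Let $H=\{(z_0,z_1)\in X\times X:|\Delta x|>|\Delta y|\}$ be the set of horizontal pairs. The $\di_\infty$-midpoints of such a pair in $\R^2$ form the vertical segment with centre $(\bar x,\bar y)$ and length $|\Delta x|-|\Delta y|$. I shrink this segment by a factor $\theta$ and take its point closest to $(\bar x,F\bar u)$.

\begin{definition}
For every $(z_0,z_1)\in X\times X$ set $\theta=5k\min\{\lambda,1\}$, $R=\frac\theta2\big(|\Delta x|-|\Delta y|\big)^+$ and
\[
M(z_0,z_1)=(\bar x,Y),\qquad Y=\med\{\bar y-R,\ F\bar u,\ \bar y+R\}.
\]
\end{definition}

The map $M$ is continuous, and outside $H$ it is the Euclidean midpoint. Divide $X\times X$ into six Borel \emph{cells}: the set $A=H\cap\{Y=F\bar u\}$, the complement of $H$, and the four parts of $H\setminus A$ determined by the sign in $Y=\bar y\pm R$ and by whether $\Delta y\ge0$. On each cell
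\begin{equation}\label{eq:affine}
Y=a_0y_0+a_1y_1+b,\qquad
(2a_0,2a_1)=\begin{cases}
\big(F/f(x_0),\,F/f(x_1)\big)&\text{on }A,\\
(1\pm\theta,\,1\mp\theta)&\text{on }H\setminus A,\\
(1,1)&\text{outside }H,
\end{cases}
\end{equation}
where $a_0,a_1,b$ are continuous functions of $(x_0,x_1)$ alone.

\begin{prop}\label{prop:M}
The map $M$ has the following properties.
\begin{itemize}
\item[(a)] $\di_\infty(M,z_i)=\frac12\di_\infty(z_0,z_1)$ for $i=0,1$, and on $H$ also $|Y-y_i|<\frac12\di_\infty(z_0,z_1)$.
\item[(b)] For fixed $x_0,x_1$, the height $Y$ is strictly increasing in each of $y_0,y_1$.
\item[(c)] $M$ takes values in $X$, and the numbers $\beta_i=2a_i\,m(M)/m(z_i)$ satisfy $\beta_0\beta_1\ge1$.
\end{itemize}
\end{prop}

\begin{proof}
Since $\theta<1$, on $H$ we have $|Y-y_i|\le\frac12|\Delta y|+R<\frac12|\Delta x|$, which gives (a). Since $R$ is $\frac\theta2$-Lipschitz in each $y_i$, the three arguments of the median are strictly increasing, which gives (b).

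For (c) let $u=Y/F$. As soon as $u\in[0,1]$, that is $M\in X$, we have
\begin{equation}\label{eq:beta}
\beta_i=2a_i\,\frac{f(x_i)}F\,e^{K(u_i^2-u^2)} .
\end{equation}
Notice that $u_0^2+u_1^2=2\bar u^2+2\delta^2$. On $A$ we have $u=\bar u$, and so $\beta_0\beta_1=e^{2K\delta^2}\geq1$.

Every pair with $\lambda>2\delta$ belongs to $A$, because \eqref{eq:flat} shows that it lies in $H$ and that $|\bar y-F\bar u|=F|E|\le R$. Therefore outside $A$ we have $\lambda\le2\delta$, and \eqref{eq:steep} applies. As $Y$ lies between $F\bar u$ and $\bar y$, it follows that $|u-\bar u|\le|E|\le\delta^2/4\le\delta$. Thus $u$ lies between $u_0$ and $u_1$, hence in $[0,1]$, and $u^2\le\bar u^2+\delta^2/2$. Finally $4a_0a_1\ge1-\theta^2\ge1-25k^2\lambda^2$, so \eqref{eq:steep} and \eqref{eq:beta} give
\begin{equation}\label{eq:gain}
\beta_0\beta_1\ge\Big(1-\frac{\delta^2}2\Big)e^{K\delta^2}\ge\Big(1-\frac{\delta^2}2\Big)(1+\delta^2)\ge1 .
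\end{equation}
This proves (c).
\end{proof}

It remains to choose the plan to which $M$ is applied.

\begin{prop}\label{prop:plan}
Any $\mu_0,\mu_1\in\Prob(X)$ admit an optimal plan $\pi$ concentrated on a Borel set $\Gamma$ such that:
\begin{itemize}
\item[(i)] $M$ is injective on $\Gamma$;
\item[(ii)] $\Gamma$ is a countable disjoint union of Borel sets $\Gamma_j$, each contained in one cell and triangular in some coordinates, which are $(x,y)$ if $\Gamma_j\subset H$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Sigma$ be the compact set where equality holds in (T1). Apply (T2) to the cost which equals the squared Euclidean distance on $\Sigma$ and $+\infty$ elsewhere. This gives a plan $\pi$ concentrated on a set $\Gamma\subset\Sigma$, so $\pi$ is optimal. By (T1), any two elements of $\Gamma$ satisfy
\begin{equation}\label{eq:mon1}
\di_\infty^2(z_0,z_1)+\di_\infty^2(z_0',z_1')\le\di_\infty^2(z_0,z_1')+\di_\infty^2(z_0',z_1).
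\end{equation}
In case of equality the pairs $(z_0,z_1')$ and $(z_0',z_1)$ also lie in $\Sigma$, so (T2) gives
\begin{equation}\label{eq:mon2}
\text{equality in \eqref{eq:mon1}}\quad\Longrightarrow\quad(x_0-x_0')(x_1-x_1')+(y_0-y_0')(y_1-y_1')\ge0 .
\end{equation}

(i) Suppose that two pairs in $\Gamma$, of lengths $\ell$ and $\ell'$, have the same image $(\bar x,Y)$. Passing through this point shows that both distances on the right of \eqref{eq:mon1} are at most $\frac12(\ell+\ell')$. So $\ell^2+\ell'^2\le\frac12(\ell+\ell')^2$. This forces $\ell=\ell'$, all four distances equal $\ell$, and \eqref{eq:mon2} applies.

If neither pair is in $H$, then $z_1-z_1'=-(z_0-z_0')$, and \eqref{eq:mon2} shows that the pairs coincide. Otherwise, say $(z_0,z_1)\in H$. By Proposition \ref{prop:M}(a), $|y_0-y_1'|\le|y_0-Y|+|Y-y_1'|<\ell$, hence $|x_0-x_1'|=\ell$. Both $x_0$ and $x_1'$ are within $\ell/2$ of $\bar x$, so $x_1'=2\bar x-x_0=x_1$, and then $x_0'=x_0$. Now \eqref{eq:mon2} reads $(y_0-y_0')(y_1-y_1')\ge0$, and the pairs coincide by Proposition \ref{prop:M}(b).

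(ii) The set $H$ is open in $X\times X$, so it is a countable union of products $U_0\times U_1$ of open subsets of $X$. For two elements of $\Gamma\cap(U_0\times U_1)$ all four pairs in \eqref{eq:mon1} are horizontal, so \eqref{eq:mon1} says that $(x_0-x_0')(x_1-x_1')\ge0$. If $(x_0,x_1)=(x_0',x_1')$ it is an equality, and \eqref{eq:mon2} gives $(y_0-y_0')(y_1-y_1')\ge0$. Thus $\Gamma\cap(U_0\times U_1)$ is triangular in $(x,y)$. The same argument covers $\Gamma\cap\{|\Delta y|>|\Delta x|\}$ by countably many sets triangular in $(y,x)$.

The two remaining sets $\Gamma\cap\{\Delta y=\pm\Delta x\}$ are triangular in $(\xi,\eta)=(y\mp x,x)$. Indeed $\xi_0=\xi_1$ on them. If also $\xi_0=\xi_0'$, the four points lie on one diagonal line, where \eqref{eq:mon1} says that $(x_0-x_0')(x_1-x_1')\ge0$. To conclude, intersect all these sets with the cells and make them disjoint.
\end{proof}

\section{Proof of the CD Condition}\label{sec:proof}

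\begin{theorem}\label{thm:positive}
Let $0<k\le\frac1{32}$ and $K\ge1$. For every admissible $f>0$ the space $(X_f,\di_\infty,\m_f)$ satisfies $\CD(0,\infty)$. In particular this holds for $(X_{k,\varepsilon},\di_\infty,\m_{k,K,\varepsilon})$ whenever $0<\varepsilon<k$.
\end{theorem}

\begin{proof}
Let $\mu_i=\rho_i\m\in\Prob(X)$, take $\pi$ from Proposition \ref{prop:plan}, and set $\nu=M_\#\pi$. By Proposition \ref{prop:M}, $\nu$ belongs to $\Prob(X)$ and is a midpoint of $\mu_0$ and $\mu_1$.

Let $\pi_j$ be the restriction of $\pi$ to $\Gamma_j$. Its marginals have Lebesgue densities at most $\rho_0m$ and $\rho_1m$. On $\Gamma_j$ the map $M$ has the form required in Proposition \ref{prop:knothe}: inside $H$ this is \eqref{eq:affine}, while outside $H$ we have $M=(\bar\xi,\bar\eta)$ in any linear coordinates. Inequality \eqref{eq:knothe} is homogeneous in the total mass, so it applies to $\pi_j$ and bounds the density of $M_\#\pi_j$. In particular $\nu=\sum_jM_\#\pi_j$ is absolutely continuous, say $\nu=\rho\m$.

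Each $\pi_j$ is concentrated on a $\sigma$-compact subset of $\Gamma_j$, and $M$ is continuous and injective on $\Gamma$. So the measures $M_\#\pi_j$ are mutually singular, and the Lebesgue density of $M_\#\pi_j$ equals $\rho m$ at $M_\#\pi_j$-almost every point. Multiplying \eqref{eq:knothe} by $\sqrt{m(M)}$ therefore gives
\begin{equation}\label{eq:main}
\frac1{\sqrt{\rho(M)}}\ge\frac12\sqrt{\frac{\beta_0}{\rho_0(z_0)}}+\frac12\sqrt{\frac{\beta_1}{\rho_1(z_1)}}\qquad\pi\text{-almost everywhere.}
\end{equation}
Since $\beta_0\beta_1\ge1$, the inequality of arithmetic and geometric means yields $\rho(M)^2\le\rho_0(z_0)\rho_1(z_1)$. Taking logarithms and integrating against $\pi$ proves \eqref{eq:mid}, and Proposition \ref{prop:dyadic} concludes the proof.
\end{proof}

\section{Conclusions}

I first allow $f$ to vanish. This is a special case of the stability of the CD condition \cite{LV,St1}, and is quickly checked by hand.

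\begin{theorem}\label{thm:limit}
Let $0<k\le\frac1{32}$ and $K\ge1$. For every admissible $f$ the space $(X_f,\di_\infty,\m_f)$ satisfies $\CD(0,\infty)$. In particular this holds for $(X_{k,0},\di_\infty,\m_{k,K,0})$.
\end{theorem}

\begin{proof}
The functions $f_n=(1-\frac1n)f+\frac kn$ are admissible and positive. The map $G_n(x,y)=\big(x,yf(x)/f_n(x)\big)$ sends $X_{f_n}$ onto $X_f$ and $\m_{f_n}$ to $\m_f$, and it moves points by at most $2k/n$.

Given $\mu_i=\rho_i\m_f\in\Prob(X_f)$, the measure $\mu_i^n=(\rho_i\circ G_n)\m_{f_n}$ has the same entropy as $\mu_i$, and $(G_n)_\#\mu_i^n=\mu_i$. Let $\nu_n$ be the midpoint of $\mu_0^n$ and $\mu_1^n$ built in Theorem \ref{thm:positive}. Pushing forward does not increase the entropy, so $(G_n)_\#\nu_n$ satisfies \eqref{eq:mid}. Since $G_n$ moves measures by at most $2k/n$ in $W_2$, any weak limit point of $(G_n)_\#\nu_n$ is a midpoint of $\mu_0$ and $\mu_1$. It satisfies \eqref{eq:mid} by lower semicontinuity, so Proposition \ref{prop:dyadic} applies.
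\end{proof}

This completes the proof of the main theorem of \cite{Ma22}. The space $X_{k,0}$ is a segment over $[-1,-k]$ and is two dimensional over $[k,1]$, so the topological dimension of a $\CD(0,\infty)$ space need not be constant. For the consequences on branching and optimal maps, and for the separate results on the strict CD condition, I refer to \cite[Section 7]{Ma22}.

As a complement, I show that \eqref{eq:main} also gives the finite dimensional theorem of \cite{Ma26}. Let $S_N(\mu)=-\int\rho^{1-1/N}\de\m$, where $\rho\m$ is the absolutely continuous part of $\mu$. The $\CD(0,N)$ condition asks that any two absolutely continuous measures be joined by a geodesic of absolutely continuous measures with $S_{N'}(\mu_t)\le(1-t)S_{N'}(\mu_0)+tS_{N'}(\mu_1)$ for all $t\in[0,1]$ and all $N'\ge N$.

\begin{theorem}
The spaces of Theorem \ref{thm:limit} satisfy $\CD(0,2+15K)$.
\end{theorem}

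\begin{proof}
Assume first $f>0$. I claim that $p=\log(\beta_0\beta_1)$ and $q=\log(\beta_0/\beta_1)$ satisfy
\[
p\ge\tfrac37K\delta^2,\qquad|q|\le5K\delta .
\]
On $A$ we have $p=2K\delta^2$ and $|q|=K|u_0^2-u_1^2|\le4K\delta$. Outside $A$ the bound on $p$ follows from \eqref{eq:gain}, since $\log(1-\delta^2/2)\ge-\frac47\delta^2$ for $\delta\le\frac12$. There $\lambda\le2\delta$, so the factors in \eqref{eq:beta} satisfy $|2a_i-1|\le10k\delta$ and $|f(x_i)/F-1|\le2k\delta$. As $|\log(1+t)|\le\frac43|t|$ for $|t|\le\frac14$, this gives $|q|\le4K\delta+32k\delta\le5K\delta$.

Now let $N'=2+\alpha$ with $\alpha\ge15K$. The claim gives $q^2\le4\alpha p$, and $\cosh t\le e^{t^2/2}$, so
\[
\frac12\sum_i\beta_i^{-1/\alpha}=e^{-p/(2\alpha)}\cosh\frac q{2\alpha}\le\exp\Big(\frac{q^2-4\alpha p}{8\alpha^2}\Big)\le1 .
\]
By H\"older's inequality and \eqref{eq:main},
\[
\frac12\sum_i\rho_i(z_i)^{-1/N'}\le\bigg(\frac12\sum_i\sqrt{\frac{\beta_i}{\rho_i(z_i)}}\bigg)^{2/N'}\bigg(\frac12\sum_i\beta_i^{-1/\alpha}\bigg)^{\alpha/N'}\le\rho(M)^{-1/N'} .
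\]
Integrating against $\pi$ gives \eqref{eq:mid} with $S_{N'}$ in place of $\Ent$, for all $N'\ge2+15K$ and the same midpoint $\nu$.

The functionals $S_{N'}$ are weakly lower semicontinuous \cite[Lemma 1.1]{St2} and do not increase under push forward, by Jensen's inequality. So the limit argument of Theorem \ref{thm:limit} and the dyadic construction of Proposition \ref{prop:dyadic} apply to all of them at once. Every measure $\mu$ obtained in this way is absolutely continuous. Indeed $-S_{N'}(\mu)$ tends to the mass of its absolutely continuous part as $N'\to\infty$, and the convexity inequality forces this limit to be $1$.
\end{proof}

\end{document}
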